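\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Restriction to the Lattice Sphere in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain conjectured that a Laplace eigenfunction of frequency $R=\sqrt n$ on $\T^3$ satisfies $\|\varphi\|_p\ll R^{1/2-3/p+\epsilon}\|\varphi\|_2$ for $p\geq 6$. We obtain the exponent $\frac12-\frac3p+O(p^{-6/5})$, which shows that $3$ is the correct coefficient of $1/p$ as $p\to\infty$. Earlier work gives $5/2$. Our bound holds for all $n\leq X$ apart from those with one of $(\log X)^{O_p(1)}$ exceptional squarefree parts, and it holds for every $n$ given the quasi-Riemann hypothesis for quadratic characters. The main step uses rational rotations to show that the large spectrum of the sphere nearly squares in size when the threshold is raised to a fixed power.
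\end{abstract}

\maketitle

\section{Introduction}

An eigenfunction of the Laplacian on $\T^d=\R^d/\Z^d$ is a trigonometric polynomial
\[ \varphi(\theta)=\sum_{x\in\Z^d,\ |x|=R}a_x e(x\cdot\theta), \]
where $e(t)=e^{2\pi it}$ and $n=R^2$ is an integer. We call $R$ its frequency. In 1993 Bourgain \cite{Bourgain} proposed that for $d\geq3$
\begin{equation}\label{conj}
\|\varphi\|_p\ll_{p,\epsilon}R^{\frac{d-2}{2}-\frac dp+\epsilon}\|\varphi\|_2\qquad\text{whenever }p\geq\frac{2d}{d-2}.
\end{equation}
This is the discrete restriction conjecture for the sphere. In dimensions four and above he proved it for large $p$ by the circle method, and decoupling later widened the range \cite{BD}.

\begin{proposition}[Bourgain--Demeter]
If $d\geq4$ then \eqref{conj} holds for $p\geq 2(d-1)/(d-3)$.
\end{proposition}

No such range survives when $d=3$. These proofs need a power saving in the exponential sum over the sphere at minor arc frequencies, and with three variables Kloosterman's method does not supply one.

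From now on $d=3$, and we put $\cE=\{x\in\Z^3:|x|^2=n\}$. This set has $O(R^{1+\epsilon})$ elements, and by the theorems of Gauss and Siegel it has $\gg R^{1-\epsilon}$ elements when $n\not\equiv0,4,7\pmod 8$. One therefore expects the equation $x_1+\dots+x_s=z$ to have at most $R^{s-3+\epsilon}$ solutions in $\cE$ once $s$ is large. The divisor bound gives $R^{s-2+\epsilon}$ for $s\geq 4$. Benatar and Maffucci \cite{BM} used incidence geometry to obtain $R^{11/3+\epsilon}$ for $s=6$, and Mudgal \cite{Mudgal} treated longer sums.

\begin{proposition}[Mudgal]
For even $s$, the equation $x_1+\dots+x_s=0$ has $O_s(R^{s-5/2+\eta_s})$ solutions in $\cE$, where $\eta_s\to0$ as $s\to\infty$.
\end{proposition}

For eigenfunctions this yields the exponent $\frac12-\frac{5/2-o(1)}{p}$, against the conjectured $\frac12-\frac3p$. We know of no earlier bound with a limiting coefficient above $5/2$. The purpose of this paper is to reach $3$.

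We need a supply of small split primes. Given $\delta>0$, say that $n$ is \emph{$\delta$-split} if, for every $D$ with $n^\delta\leq D\leq n^{1/10}$, there are at least $D^{9/10}$ odd primes $q\leq D$ with $\left(\frac{-n}{q}\right)=1$.

\begin{theorem}\label{main}
Let $p\geq4$, and suppose that $n$ is $p^{-6/5}$-split. Then every eigenfunction on $\T^3$ of frequency $R=\sqrt n$ satisfies
\[ \|\varphi\|_p\ll_p R^{\frac12-\frac3p+64p^{-6/5}}\|\varphi\|_2. \]
\end{theorem}

The coefficient $3$ cannot be increased. If all the $a_x$ equal $1$ then $|\varphi|\gg|\cE|$ on a ball of radius $1/10R$, and so $\|\varphi\|_p\gg|\cE|^{1/2}R^{-3/p}\|\varphi\|_2$. Theorem \ref{main} will be deduced from a mean value estimate.

\begin{theorem}\label{moment}
Let $s\geq1$ be an integer, and suppose that $n$ is $s^{-6/5}$-split. Then
\[ \int_{\T^3}\Big|\sum_{x\in\cE}e(x\cdot\theta)\Big|^s\,d\theta\ll_s R^{s-3+50s^{-1/5}}. \]
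In particular the same bound holds, uniformly in $z$, for the number of solutions of $x_1+\dots+x_s=z$ in $\cE$.
\end{theorem}

The condition on $n$ excludes very little.

\begin{proposition}\label{split}
Fix $\delta>0$.
\begin{enumerate}
\item[(i)] The integers $n\leq X$ which are not $\delta$-split have only $O_\delta((\log X)^{C(\delta)})$ distinct squarefree parts. Hence there are $O_{\delta,\epsilon}(X^{1/2+\epsilon})$ such integers.
\item[(ii)] Let $0<\eta\leq 1/2$, and let $\chi$ be the quadratic character of $\mathbb{Q}(\sqrt{-n})$. If $L(w,\chi)\neq0$ for $\Re w>1-\eta$ and $n\geq n_0(\delta,\eta)$, then $n$ is $\delta$-split.
\end{enumerate}
\end{proposition}

By (ii), any zero-free half-plane of this kind common to the quadratic $L$-functions, that is to say the quasi-Riemann hypothesis for them, makes both theorems valid for every $n$.

These results fall short of the full conjecture. We do not obtain \eqref{conj} itself for any finite $p$, and the gain over earlier bounds occurs only when $p$ is very large. We have made no attempt to optimise the constants.

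Several ideas in the proof come from elsewhere. The rational rotations that we use are those of Venkov and Linnik \cite{Linnik}, of which \cite{EMV} gives a modern account. Passing from large values of an exponential sum to large values at their differences is the Hal\'asz--Montgomery method \cite{Montgomery}, a relative of the argument of Tomas \cite{Tomas} in restriction theory. Averaging over primes before applying Cauchy--Schwarz is in the manner of K\'atai \cite{Katai}. Finally, the plan of showing that an over-large spectrum must keep growing is reminiscent of the work of Bourgain, Glibichuk and Konyagin \cite{BGK} on multiplicative subgroups, although we require no sum-product theorem.

\section{Notation and a sketch of the proof}\label{sketch}

We write $\E$ for an average over a finite set and $|\cdot|$ for Euclidean length. Put
\[ F(\theta)=\frac1R\sum_{x\in\cE}e(x\cdot\theta). \]
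Choose a prime $N$ with $2R<N\leq4R$. For $\theta\in\R^3$ and $T\geq1$ define
\[ \Spec(\theta,T)=\{\xi\in\F_N^3:|F(\theta+\xi/N)|\geq1/T\},\qquad Z(T)=\max_\theta|\Spec(\theta,T)|. \]
Integrating $|\Spec(\theta,T)|$ over $\theta\in\T^3$ shows that
\begin{equation}\label{measure}
\meas\{\theta\in\T^3:|F(\theta)|\geq1/T\}\leq R^{-3}Z(T).
\end{equation}
Everything will follow from the next statement.

\begin{proposition}[Squaring inequality]\label{square}
Let $0<\delta\leq1/100$, and suppose that $n$ is $\delta$-split and sufficiently large in terms of $\delta$. If $R^\delta\leq T\leq R^{1/100}$ then
\[ Z(T)^2\leq T^{125}Z(T^{49}). \]
\end{proposition}

Since $Z$ never exceeds $N^3$, repeated squaring forces $Z(R^\sigma)$ to be a small power of $R$ when $\sigma$ is small.

There are two ingredients. The first is that a line whose direction is a short integer vector contains few points of the spectrum. The second is that there are pairs of rational rotations $\rho,\rho'$ for which a reasonable proportion of the vectors $\rho\xi-\rho'\xi'$, with $\xi,\xi'$ in the spectrum, lie in a spectrum with a lower threshold.

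We use the second fact twice. Taking $\xi=\xi'$ applies the map $\rho-\rho'$, which has rank two because a rotation of $\R^3$ has an axis. Its fibres are lines, so it moves the spectrum into a plane with little loss of size. We then let $\xi,\xi'$ vary independently in this planar set. Its two rotated copies lie in planes meeting in a line, so the vectors $\rho\xi-\rho'\xi'$ are seldom repeated. This produces the square.

Throughout \S\S\ref{lines}--\ref{squaring} we keep the hypotheses on $\delta$ and $n$ made in Proposition \ref{square}, and we write
\[ K=R^{\delta/100}. \]
We may assume that $K\geq100\log_2R$. Note that $T\geq R^\delta$ means $T\geq K^{100}$.

\section{An $L^2$ estimate on lines}\label{lines}

We start with a familiar consequence of the divisor bound.

\begin{lemma}\label{plane}
Every plane contains $O_\epsilon(R^\epsilon)$ points of $\cE$, and $|\cE|\ll_\epsilon R^{1+\epsilon}$.
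\end{lemma}

\begin{proof}
We may suppose that the plane contains three points $x_0,x_1,x_2$ of $\cE$. They are not collinear. The integer vectors $a=x_1-x_0$, $\nu=a\times(x_2-x_0)$ and $c=\nu\times a$ are nonzero and mutually orthogonal. Any $x\in\cE$ on the plane has $x\cdot\nu=x_0\cdot\nu$, and hence
\[ (x\cdot c)^2+|\nu|^2(x\cdot a)^2=|a|^2\big(n|\nu|^2-(x_0\cdot\nu)^2\big). \]
The right side is a positive integer $m\ll R^{O(1)}$. An imaginary quadratic field has at most $6\tau(m)$ integers of norm $m$, and $x$ is determined by $x\cdot a$ and $x\cdot c$. This gives the first claim. The second follows by slicing with horizontal planes.
\end{proof}

The lemma needs no hypothesis on $n$. As $n$ is large, it allows us to assume that
\begin{equation}\label{trivial}
|\cE|\leq KR,\qquad \|F\|_\infty\leq K,
\end{equation}
and that no plane contains more than $K$ points of $\cE$.

\begin{lemma}\label{line}
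Let $w\in\Z^3$ with $0<|w|<N$. Then any line in $\F_N^3$ with direction $w$ contains at most $K^3|w|T^2$ points of $\Spec(\theta,T)$.
\end{lemma}

\begin{proof}
By orthogonality,
\[ \sum_{t\in\F_N}\Big|F\Big(\theta+\frac{\xi_0+tw}{N}\Big)\Big|^2\leq\frac{N}{R^2}\,\#\{(x,y)\in\cE^2:N\mid w\cdot(x-y)\}. \]
We have $|w\cdot(x-y)|<N|w|$, so for each $x$ the point $y$ is confined to at most $3|w|$ planes. The right side is thus at most
\[ 4R^{-1}\cdot KR\cdot3|w|K\leq K^3|w|. \]
Each point of the spectrum on the line contributes at least $T^{-2}$ to the left side.
\end{proof}

\section{Rational rotations and large values}\label{rotations}

\noindent\textit{The rotations.} Let $\cO$ be the ring of Hurwitz quaternions, and identify $\R^3$ with the pure quaternions. The pure elements of $\cO$ then form $\Z^3$. We use the following classical facts, for which see \cite[Chapter 11]{Voight}. The ring $\cO$ has $24$ units, each of its left ideals is principal, and $\cO\alpha$ has index $|\alpha|^4$. For an odd prime $q$ there is an isomorphism $\cO/q\cO\cong M_2(\F_q)$ under which the norm, trace and conjugate become the determinant, trace and adjugate.

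A nonzero $\alpha\in\cO$ defines a rotation of $\R^3$ and a subgroup of finite index in $\Z^3$, namely
\[ \rho_\alpha x=\alpha x\bar\alpha/|\alpha|^2,\qquad L_\alpha=\{x\in\Z^3:\rho_\alpha x\in\Z^3\}. \]
The matrix $|\alpha|^2\rho_\alpha$ is integral. We have $\rho_{\alpha\beta}=\rho_\alpha\rho_\beta$, and $\rho_{\bar\alpha}$ is both the inverse and the transpose of $\rho_\alpha$. If $\alpha$ is not real then the vectors fixed by $\rho_\alpha$ are exactly the real multiples of the integer vector $\alpha-\bar\alpha$.

\begin{lemma}\label{hecke}
Let $q$ be an odd prime.
\begin{enumerate}
\item[(i)] There are $24(q+1)$ elements of $\cO$ of norm $q$.
\item[(ii)] If $\left(\frac{-n}{q}\right)=1$ and $x\in\cE$, then $x\in L_\alpha$ for exactly $48$ of these elements $\alpha$.
\item[(iii)] If $\alpha$ has norm $q$ and $u,y\in L_\alpha$, then $q$ divides $|u\times y|^2$.
\end{enumerate}
\end{lemma}

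\begin{proof}
An element $\alpha$ of norm $q$ reduces modulo $q$ to a matrix of rank one, so its kernel is a line in $\F_q^2$. The elements of $\cO$ annihilating a given line form a left ideal of index $q^2$. This ideal has a generator of norm $q$, and so it has exactly $24$ elements of that norm. There are $q+1$ lines, which gives (i).

Modulo $q$, the image of $\bar\alpha$ is $\ker\alpha$. Thus $\alpha x\bar\alpha\in q\cO$ precisely when $x$ maps $\ker\alpha$ into itself. In (ii) the characteristic polynomial $t^2+n$ of $x$ has two distinct roots in $\F_q$, so $x$ has exactly two eigenlines, and each accounts for $24$ elements $\alpha$.

In (iii), $u$ and $y$ have a common eigenline. The element $uy-yu=2u\times y$ annihilates it, and therefore has norm divisible by $q$.
\end{proof}

Let $\cQ$ be a nonempty finite set of odd primes with $\left(\frac{-n}{q}\right)=1$. Write $\cA$ for the set of $\alpha\in\cO$ whose norm lies in $\cQ$, and for $x\in\cE$ put $\cA(x)=\{\alpha\in\cA:x\in L_\alpha\}$. Then $|\cA(x)|=48|\cQ|$. The map
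\begin{equation}\label{involution}
(x,\alpha)\longmapsto(\rho_\alpha x,\bar\alpha)
\end{equation}
is an involution on the pairs with $x\in\cE$ and $\alpha\in\cA(x)$. It follows that, for any function $g$ on $\cE$,
\begin{equation}\label{invariance}
\sum_{x\in\cE}g(x)=\sum_{x\in\cE}\E_{\alpha\in\cA(x)}\,g(\rho_\alpha x).
\end{equation}

\medskip
\noindent\textit{Large values.} When $|\alpha|^2<N$ we may reduce the matrix $\rho_\alpha$ modulo $N$. It then acts on $\F_N^3$ and preserves the dot product. We use the same symbol for this action.

\begin{lemma}\label{cauchy}
Suppose that $R^\delta\leq T\leq R^{7/100}$ and that $u\in\Z^3$ satisfies $0<|u|\leq R$. Let $S$ be a nonempty subset of $\Spec(\theta,T)$, and let $\Pi$ be either $S\times S$ or the diagonal of $S\times S$. Then there are $\theta'\in\R^3$ and $\alpha,\beta\in\cO$ with the following properties.
\begin{enumerate}
\item[(i)] The norms of $\alpha$ and $\beta$ are distinct primes, both at most $T^{7/3}$.
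\item[(ii)] $\rho_\alpha^{-1}u\neq\pm\rho_\beta^{-1}u$.
\item[(iii)] At least $T^{-7}|\Pi|$ pairs $(\xi,\xi')\in\Pi$ satisfy $\rho_\alpha^{-1}\xi-\rho_\beta^{-1}\xi'\in\Spec(\theta',T^7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=T^{7/3}$, so that $n^\delta\leq D\leq n^{1/10}<N$. Take $\cQ$ to consist of all the odd primes $q\leq D$ with $\left(\frac{-n}{q}\right)=1$. As $n$ is $\delta$-split,
\begin{equation}\label{many}
|\cQ|\geq T^{21/10}\geq K^{10}T^2.
\end{equation}
Choose $c_\xi$ of modulus one such that $c_\xi F(\theta+\xi/N)>0$, and set
\[ g(x)=\E_{\xi\in S}\,c_\xi e\big(x\cdot(\theta+\xi/N)\big). \]
Then $|g|\leq1$ and $\sum_{x\in\cE}g(x)\geq R/T$. From \eqref{invariance}, Cauchy--Schwarz and \eqref{trivial} we obtain
\begin{equation}\label{cs}
\sum_{x\in\cE}\E_{\alpha,\beta\in\cA(x)}\,g(\rho_\alpha x)\overline{g(\rho_\beta x)}\geq\frac{R}{KT^2}.
\end{equation}

Call $(\alpha,\beta)\in\cA^2$ \emph{good} if it satisfies (i) and (ii). We first discard the other pairs. Those with equal norms contribute at most $|\cE|/|\cQ|$ to \eqref{cs} in absolute value. If the norms are $q\neq q'$ and (ii) fails, then
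\[ \rho_\alpha^{-1}u\in q^{-1}\Z^3\cap (q')^{-1}\Z^3=\Z^3, \]
so $u\in L_{\bar\alpha}$. By the involution \eqref{involution} and Lemma \ref{hecke}, such pairs contribute at most
\[ \sum_{y\in\cE}\E_{\alpha\in\cA(y)}1_{u\in L_\alpha}\leq\frac1{|\cQ|}\sum_{y\in\cE}\#\{q\in\cQ:q\text{ divides }|u\times y|^2\}. \]
At most two points $y\in\cE$ are parallel to $u$. For every other $y$, the integer $|u\times y|^2$ lies in $[1,R^4]$ and has at most $4\log_2R$ prime factors. By \eqref{trivial} and \eqref{many}, the pairs that are not good therefore contribute at most
\[ \frac{|\cE|(1+4\log_2R)}{|\cQ|}+2\leq\frac{R}{K^8T^2}+2\leq\frac{R}{2KT^2}. \]
Consequently
\begin{equation}\label{goodpairs}
\frac1{(48|\cQ|)^2}\sum_{(\alpha,\beta)\text{ good}}\Big|\sum_{x\in\cE\cap L_\alpha\cap L_\beta}g(\rho_\alpha x)\overline{g(\rho_\beta x)}\Big|\geq\frac{R}{2KT^2}.
\end{equation}

Next we express the inner sum in terms of $F$. Let $B_{\alpha,\beta}\subseteq\T^3$ be the annihilator of $L_\alpha\cap L_\beta$. It is a finite group, and
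\[ 1_{L_\alpha\cap L_\beta}(x)=\E_{b\in B_{\alpha,\beta}}e(x\cdot b). \]
For $x\in L_\alpha$ we have $\rho_\alpha x\cdot\theta=x\cdot\rho_\alpha^{-1}\theta$ in $\R$, and $\rho_\alpha x\cdot\xi=x\cdot\rho_\alpha^{-1}\xi$ in $\F_N$. The same goes for $\beta$. Writing
\[ \Phi_{\alpha,\beta,b}(\xi,\xi')=\Big|F\Big((\rho_\alpha^{-1}-\rho_\beta^{-1})\theta+b+\frac{\rho_\alpha^{-1}\xi-\rho_\beta^{-1}\xi'}{N}\Big)\Big|, \]
with the numerator of the last term computed in $\F_N^3$, we see that the inner sum in \eqref{goodpairs} has modulus at most $R\,\E_b\,\E_{\xi,\xi'\in S}\Phi_{\alpha,\beta,b}(\xi,\xi')$. Lemma \ref{hecke}(i) gives $|\cA|\leq48D|\cQ|$. Thus, when $\Pi=S\times S$,
\begin{equation}\label{average}
\E_{\alpha,\beta\in\cA}1_{(\alpha,\beta)\text{ good}}\,\E_{b\in B_{\alpha,\beta}}\,\E_{(\xi,\xi')\in\Pi}\Phi_{\alpha,\beta,b}(\xi,\xi')\geq\frac1{2KT^2D^2}\geq2KT^{-7}.
\end{equation}
The last step uses $T^{1/3}\geq4K^2$. Applying \eqref{average} to each singleton $\{\xi\}\subseteq S$ and averaging over $\xi$, we find that it holds when $\Pi$ is the diagonal as well.

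In either case we may fix a good pair $(\alpha,\beta)$ and an element $b$ for which the mean of $\Phi_{\alpha,\beta,b}$ over $\Pi$ is at least $2KT^{-7}$. Since $\Phi_{\alpha,\beta,b}\leq K$, it must be at least $T^{-7}$ on a proportion at least $T^{-7}$ of $\Pi$. This is (iii), with $\theta'=(\rho_\alpha^{-1}-\rho_\beta^{-1})\theta+b$.
\end{proof}

\section{The squaring inequality}\label{squaring}

For $u\in\Z^3$ write $u^\perp=\{\xi\in\F_N^3:u\cdot\xi=0\}$. In this section $R^\delta\leq T\leq R^{1/100}$. The two lemmas below carry out the two steps described in \S\ref{sketch}.

\begin{lemma}[Moving the spectrum into a plane]\label{flatten}
There are $\theta_1\in\R^3$ and $u\in\Z^3$, with $0<|u|\leq2T^{7/3}$, such that
\[ |\Spec(\theta_1,T^7)\cap u^\perp|\geq T^{-12}Z(T). \]
\end{lemma}

\begin{proof}
We may assume that $Z(T)>0$. Choose $S=\Spec(\theta,T)$ of size $Z(T)$. Apply Lemma \ref{cauchy} with $\Pi$ the diagonal and with the auxiliary vector $(1,0,0)$. We get $\alpha,\beta$, of distinct prime norms $q,q'\leq T^{7/3}$, and $\theta_1$, such that
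\[ M=\rho_\alpha^{-1}-\rho_\beta^{-1} \]
maps at least $T^{-7}|S|$ elements of $S$ into $\Spec(\theta_1,T^7)$.

The quaternions $\alpha\bar\beta$ and $\bar\alpha\beta$ have norm $qq'$, which is not a square, so neither is real. Hence
\[ v=\alpha\bar\beta-\beta\bar\alpha\qquad\text{and}\qquad u=\bar\alpha\beta-\bar\beta\alpha \]
are nonzero integer vectors of length at most $2\sqrt{qq'}\leq2T^{7/3}$. Since $M=\rho_\alpha^{-1}(I-\rho_{\alpha\bar\beta})$, the matrix $M$ has rank two over $\mathbb{Q}$, with kernel spanned by $v$. Also $\rho_{\bar\alpha\beta}u=u$, and so $M^{\mathsf T}u=(\rho_\alpha-\rho_\beta)u=0$.

The integer matrix $qq'M$ has entries of size at most $2T^{14/3}$, so its $2\times2$ minors are smaller than $N$ in absolute value. Its rank modulo $N$ is therefore still two. Thus, on $\F_N^3$, the map $M$ takes values in $u^\perp$ and its nonempty fibres are lines with direction $v$. By Lemma \ref{line}, each fibre contains at most
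\[ K^3\cdot2T^{7/3}\cdot T^2\leq T^5 \]
points of $S$. The result follows.
\end{proof}

\begin{lemma}[Growth of a planar spectrum]\label{grow}
Let $u\in\Z^3$ with $0<|u|\leq2T^{7/3}$, and suppose that $S\subseteq\Spec(\theta_1,T^7)\cap u^\perp$. Then
\[ Z(T^{49})\geq T^{-101}|S|^2. \]
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Apply Lemma \ref{cauchy} with $T^7$ in place of $T$, with the given $u$, and with $\Pi=S\times S$. We get $\alpha,\beta$, of norms $q,q'\leq T^{49/3}$, and $\theta_2$, such that
\begin{equation}\label{zeta}
\zeta=\rho_\alpha^{-1}\xi-\rho_\beta^{-1}\xi'
\end{equation}
lies in $\Spec(\theta_2,T^{49})$ for at least $T^{-49}|S|^2$ pairs $(\xi,\xi')\in S^2$. It is enough to show that no $\zeta$ arises from more than $T^{52}$ pairs.

The vector $u'=qq'\rho_\alpha\rho_\beta^{-1}u$ is integral, and by Lemma \ref{cauchy}(ii) it is not parallel to $u$. Therefore $w=u\times u'$ satisfies
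\[ 0<|w|\leq qq'|u|^2\leq4T^{112/3}<N. \]
In particular $u$ and $u'$ are linearly independent modulo $N$.

Fix $\zeta$. Apply $qq'\rho_\beta$ to \eqref{zeta} and take the dot product with $u$. As $u\cdot\xi'=0$, this gives
\[ u'\cdot\xi=qq'\,u\cdot\rho_\beta\zeta. \]
Together with $u\cdot\xi=0$, this confines $\xi$ to one line with direction $w$. By Lemma \ref{line} there are at most
\[ K^3\cdot4T^{112/3}\cdot T^{14}\leq T^{52} \]
choices for $\xi$, and each determines $\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
Applying Lemma \ref{grow} to the set found in Lemma \ref{flatten} gives
\[ Z(T^{49})\geq T^{-101}\big(T^{-12}Z(T)\big)^2=T^{-125}Z(T)^2. \qedhere \]
\end{proof}

\section{Mean value and restriction estimates}

Our first task is to iterate the squaring inequality.

\begin{proposition}[Large values]\label{large}
Let $\delta>0$, and suppose that $n$ is $\delta$-split and sufficiently large in terms of $\delta$. Then for all $\sigma\geq\delta$
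\[ \meas\{\theta\in\T^3:|F(\theta)|\geq R^{-\sigma}\}\leq R^{-3+40\sigma^{1/6}}. \]
\end{proposition}

\begin{proof}
In view of \eqref{measure} it suffices to prove that $Z(R^\sigma)\leq R^{40\sigma^{1/6}}$. For $\sigma>1/100$ this follows from $Z\leq N^3\leq R^4$.

Suppose then that $\delta\leq\sigma\leq1/100$, and that the bound is known with $49\sigma$ in place of $\sigma$. By Proposition \ref{square},
\[ Z(R^\sigma)\leq R^{63\sigma}Z(R^{49\sigma})^{1/2}\leq R^{63\sigma+20(49\sigma)^{1/6}}. \]
Now $49^{1/6}<1.92$ and $63\sigma^{5/6}<1.6$, so the last exponent is at most $40\sigma^{1/6}$. Induction on the least $j$ with $49^j\sigma>1/100$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Put $\delta=s^{-6/5}$. We may assume that $n$ is large in terms of $s$, and we must show that
\[ \int_{\T^3}|F|^s\ll_s R^{-3+50s^{-1/5}}. \]
The set where $|F|<R^{-3}$ contributes at most $R^{-3}$. By Lemma \ref{plane} and Proposition \ref{large}, the set where $|F|\geq R^{-\delta}$ contributes $O_{s,\epsilon}(R^{-3+40s^{-1/5}+\epsilon})$.

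What remains is covered by $O(\log R)$ sets of the form $\{R^{-\sigma}\leq|F|<2R^{-\sigma}\}$ with $\sigma\geq\delta$. Each contributes $O_s(R^{-3+40\sigma^{1/6}-s\sigma})$. Writing $\sigma=t^6s^{-6/5}$ with $t>0$, we have
\[ 40\sigma^{1/6}-s\sigma=(40t-t^6)s^{-1/5}\leq49s^{-1/5}, \]
because the maximum of $40t-t^6$ is $\frac{100}{3}(\frac{20}{3})^{1/5}<49$. This proves the mean value estimate. The number of solutions of $x_1+\dots+x_s=z$ is $R^s\int F(\theta)^se(-z\cdot\theta)\,d\theta$, so it obeys the stated bound too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalise so that $\sum|a_x|^2=1$, and put $s=\lfloor p/2\rfloor$. Then $p/3\leq s\leq p$, and in particular $n$ is $s^{-6/5}$-split. By Parseval's identity, Cauchy--Schwarz and Theorem \ref{moment},
\begin{align*}
\|\varphi\|_{2s}^{2s}&=\sum_{z\in\Z^3}\Big|\sum_{x_1+\dots+x_s=z}a_{x_1}\cdots a_{x_s}\Big|^2\\
&\leq\max_z\#\{(x_1,\dots,x_s)\in\cE^s:x_1+\dots+x_s=z\}\\
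&\ll_p R^{s-3+50s^{-1/5}}.
\end{align*}
Moreover $\|\varphi\|_\infty^2\leq|\cE|\ll_\epsilon R^{1+\epsilon}$. Hence
\[ \|\varphi\|_p^p\leq\|\varphi\|_\infty^{p-2s}\|\varphi\|_{2s}^{2s}\ll_{p,\epsilon}R^{p/2-3+50s^{-1/5}+\epsilon}. \]
Since $50\cdot3^{1/5}<63$, the choice $\epsilon=p^{-1/5}$ gives the theorem.
\end{proof}

\section{Split primes}

It remains to prove Proposition \ref{split}. The first part is Linnik's well-known use of the large sieve to bound the number of characters that are biased on small primes.

Let $\chi$ be the primitive quadratic character of $\mathbb{Q}(\sqrt{-n})$. Its conductor is at most $4n$, it determines the squarefree part of $n$, and $\chi(q)=\left(\frac{-n}{q}\right)$ for all primes $q\nmid2n$. Suppose that
\begin{equation}\label{balanced}
\Big|\sum_{q\leq Y}\chi(q)\Big|\leq\tfrac12\pi(Y)
\end{equation}
whenever $Y$ is a power of two with $n^\delta/2\leq Y\leq n$, the sum being over primes. For each such $Y$ there are then at least $\pi(Y)/4-O(\log n)$ odd primes $q\leq Y$ with $\left(\frac{-n}{q}\right)=1$. Choosing $Y\in(D/2,D]$, we see that $n$ is $\delta$-split provided it is large in terms of $\delta$.

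\begin{proof}[Proof of Proposition \ref{split}]
For (i) we use the large sieve inequality \cite[Chapter 27]{Davenport}, in the form
\[ \sum_{r\leq Q}\ \sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\Big|\sum_{m\leq H}b_m\chi(m)\Big|^2\ll(H+Q^2)\sum_{m\leq H}|b_m|^2. \]
Consider $n\in(X/2,X]$ with $X$ large. Fix a power of two $Y$ with $(X/2)^\delta/2\leq Y\leq X$, and put $j=\lceil3/\delta\rceil$, so that $Y^j\geq(4X)^2$. Let $b_m$ be the number of ways to write $m$ as an ordered product of $j$ primes up to $Y$. Then $b_m\leq j!$ and $\sum b_m=\pi(Y)^j$. Taking $Q=4X$ and $H=Y^j$, we find that the number of primitive characters of conductor at most $4X$ for which \eqref{balanced} fails is
\[ \ll\frac{Y^j\,j!\,\pi(Y)^j}{(\pi(Y)/2)^{2j}}\ll_\delta(\log X)^j. \]
Summing over $Y$ and over dyadic ranges of $n$ gives the first assertion of (i), with $C(\delta)=j+2$. The second follows because each squarefree part accounts for at most $X^{1/2}$ integers $n\leq X$.

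Under the hypothesis of (ii), the explicit formula \cite[Chapter 19]{Davenport} gives
\[ \sum_{m\leq Y}\Lambda(m)\chi(m)\ll_\eta Y^{1-\eta}\log^2(4nY)\qquad(Y\geq2). \]
Removing the proper prime powers and summing by parts, we obtain \eqref{balanced} throughout the required range once $n\geq n_0(\delta,\eta)$.
\end{proof}

\end{document}
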